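\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Ind}{\operatorname{Ind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The complete stability diagram of periodic wave trains of the\\
Korteweg-de Vries/Kuramoto-Sivashinsky equation\\
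near the Korteweg-de Vries limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf 2020 MR Subject Classification}: 35B35, 35B10, 35Q53, 33E05.
\end{center}

\begin{abstract}
We classify all periodic traveling waves of
$\partial_tu+u\partial_xu+\partial_x^3u+\delta(\partial_x^2u+\partial_x^4u)=0$,
and decide their spectral stability, for every $\delta$ in a fixed interval $(0,\delta_0)$.
Up to symmetries there is exactly one wave of each minimal period $X>2\pi$, and there are no others.
This wave is spectrally stable if and only if $X_-(\delta)\le X\le X_+(\delta)$, where $X_\pm$ are smooth even functions with $X_-(0)\approx8.44$ and $X_+(0)\approx26.06$. It is nonlinearly stable when the inequalities are strict.
Johnson, Noble, Rodrigues and Zumbrun had reduced stability, for a fixed period and $\delta\to0$, to the sign of an index, and Barker had determined this sign by interval arithmetic on a bounded range of periods.
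We show that the index is the maximum of an explicit rational function, find its sign for all periods without computer assistance, and carry the perturbation analysis uniformly through both thresholds and through the small-amplitude and solitary-wave limits.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the periodic traveling waves of the Korteweg-de Vries/Kuramoto-Sivashinsky (KdV-KS) equation
\begin{equation}\label{kdvks}
\partial_tu+u\partial_xu+\partial_x^3u+\delta(\partial_x^2u+\partial_x^4u)=0,\qquad t>0,\ x\in\R,
\end{equation}
for small $\delta>0$, a standard model for a liquid film on an incline just past the onset of instability.
At $\delta=0$ the periodic waves are the cnoidal waves of KdV, whose linearized spectrum is the imaginary axis \cite{KSF,Sp,BD}.
Stability for $\delta>0$ is therefore decided by the direction in which each part of this spectrum moves.

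By a \emph{wave} we mean a nonconstant periodic traveling wave, and $X$ denotes its minimal period.
Galilean invariance lets us take the speed to be zero. The profile then satisfies
\begin{equation}\label{prof}
\delta(U'''+U')+U''+\tfrac12U^2=\tfrac12b^2,
\end{equation}
where $b>0$ and $b^2=\av{U^2}$; brackets denote the mean over a period. The linearized operator is
\begin{equation}\label{L}
L=\partial_x\cH-\delta(\partial_x^2+\partial_x^4),\qquad \cH=-\partial_x^2-U .
\end{equation}
Its $L^2(\R)$ spectrum is the union of the spectra of the Bloch operators $L_\xi=e^{-i\xi x}Le^{i\xi x}$, which act on $X$-periodic functions, with $\xi\in[-\pi/X,\pi/X]$.
We call the wave \emph{spectrally stable} if $\sigma(L)\subset\{\Re\lambda\le0\}$, and \emph{unstable} otherwise.
We call it \emph{diffusively stable} if it satisfies the following conditions from \cite{BJNRZ1,JNRZ}.
\begin{itemize}
\item (H1) The map $(X,\mathbf u,c,q)\mapsto(u,u',u'')(X)-\mathbf u$ has full rank at the wave. Here $u$ solves $\delta(u'''+u')+u''+u^2/2-cu=q$ with Cauchy data $\mathbf u\in\R^3$.
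\item (D1) $\sigma(L)\subset\{\Re\lambda<0\}\cup\{0\}$.
\item (D2) $\sigma(L_\xi)\subset\{\Re\lambda\le-\theta\xi^2\}$ for some $\theta>0$ and all $|\xi|\le\pi/X$.
\item (D3) The eigenvalue $0$ of $L_0$ has algebraic multiplicity two and geometric multiplicity one.
\item (H2) The two eigenvalues of $L_\xi$ that issue from $0$ have distinct derivatives at $\xi=0$.
\end{itemize}
By the main theorem of \cite{BJNRZ1}, a diffusively stable wave is nonlinearly stable in the following sense.
If $E_0=\|u(\cdot,0)-U\|_{L^1\cap H^5}$ is small, then $u$ is global, and there is a phase $\psi$ such that for $t\ge 0$ and $2\le p\le\infty$,
\begin{equation}\label{nonlin}
\|u(\cdot,t)-U\|_{L^\infty}\le CE_0,\qquad
\|u(\cdot+\psi(\cdot,t),t)-U\|_{L^p}\le CE_0(1+t)^{-\frac12(1-\frac1p)} .
\end{equation}

The persistence of cnoidal waves for small $\delta$ was studied in \cite{EMR,DG,O1}.
A band of stable periods was observed numerically in \cite{CDK}; see also \cite{O2,BJNRZ1}.
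Bar and Nepomnyashchy \cite{BN} expanded the Bloch eigenvalues formally as $\lambda_0+\delta\lambda_1+O(\delta^2)$, wrote $\lambda_1$ as a quotient of integrals of elliptic functions, and evaluated it numerically.
Johnson, Noble, Rodrigues and Zumbrun \cite{JNRZ} justified this expansion and analyzed the high and low frequencies where it fails.
Their result is that, for a fixed period and under nondegeneracy assumptions on the KdV spectrum, stability as $\delta\to0$ is determined by the sign of $\Ind(X)=\sup\Re\lambda_1$, provided this number is not zero.

The strongest subsequent result known to us is due to Barker \cite{Ba}.
He determined the sign of the index by interval arithmetic for elliptic moduli between $0.1999\ldots$ and $1-3\cdot10^{-12}$, that is, for periods from slightly above $2\pi$ to about $48.3$. He also verified the nondegeneracy assumptions in the stable range.
He found two transitions, located in $[8.43,8.45]$ and $[26.0573,26.0575]$, and left the treatment of the entire family as an open problem.
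In both \cite{JNRZ} and \cite{Ba}, the admissible size of $\delta$ depends on the period and is not controlled near the transitions or near the two ends of the family.
These works therefore do not identify the set of stable waves for any given $\delta>0$.

We identify this set for all small $\delta$, with no assumption on the amplitude or period of the wave.

\begin{theorem}\label{t:waves}
There is $\delta_0>0$ such that, for $0<\delta<\delta_0$, equation \eqref{kdvks} has a wave of minimal period $X$ if and only if $X>2\pi$. This wave is unique up to translations and Galilean transformations.
\end{theorem}

\begin{theorem}\label{t:main}
There are $\delta_0>0$ and smooth even functions $X_-(\delta)<X_+(\delta)$ on $(-\delta_0,\delta_0)$ such that the following holds for every $0<\delta<\delta_0$ and every wave of \eqref{kdvks}.
\begin{enumerate}
\item[(i)] If $X_-(\delta)<X<X_+(\delta)$, the wave is diffusively stable, and so \eqref{nonlin} holds.
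\item[(ii)] If $X=X_-(\delta)$ or $X=X_+(\delta)$, the wave is spectrally stable.
\item[(iii)] For all other $X$, the wave is unstable.
\end{enumerate}
Moreover $X_\pm(\delta)=X_\pm+O(\delta^2)$, with the constants $X_\pm$ of Theorem \ref{t:index}.
\end{theorem}

The starting point is a closed formula for $\lambda_1$.
Write the limiting cnoidal wave as $-12p$, where $p(x)=\wp(x+\omega')$ and $\wp$ is the Weierstrass function with periods $X$ and $2\omega'\in i\R$.
Let $g_2,g_3$ be its invariants and $e_3<e_2<e_1$ the roots of $4z^3-g_2z-g_3$. Put
\[
m=\av p\in(e_3,e_2),\qquad \Sigma=(-\infty,e_3]\cup[e_2,e_1].
\]
The KdV spectrum is parametrized by $\lambda_0=-4y$, where $y^2=4z^3-g_2z-g_3$ and $z\in\Sigma$.

\begin{theorem}\label{t:index}
For every $X>2\pi$, all nonzero Bloch eigenvalues of the limiting KdV problem are simple, and their first-order correction is $\lambda_1=\Lambda(z)$, where
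\begin{equation}\label{Lambda}
\Lambda(z)=-\frac{P(z)}{z-m},\qquad
P(z)=16z^3+(48m+4)z^2+4mz-8g_2m-4g_3-\tfrac23g_2 .
\end{equation}
There are constants $2\pi<X_-<X_+$ such that $\Ind(X)=\max_\Sigma\Lambda$ is negative on $(X_-,X_+)$, zero at $X_\pm$, and positive at all other $X>2\pi$.
The constant $X_-$ is the only period at which $P(e_2)=0$. The constant $X_+$ is the only period above $X_-$ at which $P$ has a double root in $(-\infty,e_3)$.
\end{theorem}

Evaluating these two conditions gives $X_-\approx8.439$ and $X_+\approx26.0574$, both within Barker's intervals.

\subsection{Discussion and open problems}

The proofs do not use the computations of \cite{BN,Ba}. Their only numerical inputs are elementary arithmetic and a few tabulated values of complete elliptic integrals.
The uniqueness of the lower threshold comes from a Riccati equation, by a method familiar from the theory of Abelian integrals.
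The upper threshold is, up to exponentially small terms, a property of a cubic with rational coefficients.

Two further ingredients give uniformity in $\delta$.
The first is the standard balance law for the Hessian $\cH$ of the KdV energy. It expresses $\Re\lambda/\delta$ exactly in terms of the eigenfunction, and so remains useful when the period is much larger than $1/\delta$.
At fixed $\delta$, instability of long waves is expected from the unstable background of the limiting pulse (see \cite{G2,YZ} for the general theory). The difficulty here is that the growth rate vanishes with $\delta$.

The second ingredient is an exact normal form for the three small eigenvalues.
The relaxation structure near the origin and the role of the subcharacteristic conditions were discovered in \cite{NR,JNRZ}.
Using a reflection symmetry, we turn these conditions into a criterion that is necessary and sufficient at $\delta>0$. This is what allows us to cross the lower threshold.

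Our $\delta_0$ comes from compactness and is not explicit. We do not address nonlinear stability at $X=X_\pm(\delta)$.
The same index governs viscous St.~Venant roll waves near onset \cite{BJNRZ2}, and it would be interesting to extend Theorem \ref{t:main} to that system.

\medskip
{\bf Plan of the paper}.
Section \ref{s:waves} proves Theorem \ref{t:waves}.
Section \ref{s:high} treats the spectrum away from the origin and derives \eqref{Lambda}, and Section \ref{s:low} treats the spectrum near the origin.
Section \ref{s:sign} completes the proof of Theorem \ref{t:index}, and Section \ref{s:diagram} proves Theorem \ref{t:main}.
Formulas for elliptic functions are collected in Appendix \ref{s:app}.

\section{Periodic traveling waves in the KdV limit}\label{s:waves}

Multiplying \eqref{prof} by $U'$ and averaging, we see that every wave satisfies the selection principle
\begin{equation}\label{sel}
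\av{U''^2}=\av{U'^2}.
\end{equation}
By Wirtinger's inequality $X\ge2\pi$. Equality would force $U$ to be a constant plus a single harmonic, which does not solve \eqref{prof}. Thus $X>2\pi$.

For $\delta$ of either sign, $R_\delta=(1+\delta\partial_x)^{-1}$ acts on periodic functions by $R_\delta f(x)=\int_0^\infty e^{-s}f(x-\delta s)\,ds$. It is a contraction on $L^\infty$ and on each $H^n$, and it is $C^j$ in $\delta$ as a map $H^{n+j+1}\to H^n$. Equation \eqref{prof} is equivalent to
\begin{equation}\label{prof2}
U''+U=R_\delta\big(U+\tfrac12(b^2-U^2)\big).
\end{equation}
As a map $H^{n+2}\to H^n$, this equation and its derivative in $U$ are norm continuous in $\delta$. The implicit function theorem therefore applies at $\delta=0$.
The solutions it produces are continuous in $\delta$ with values in every $H^n$. Taking difference quotients repeatedly shows that they are $C^\infty$ in $\delta$.
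We always use the theorem in this form, after rescaling the period to a fixed value.

\subsection{Cnoidal waves and their continuation}

For $\delta=0$, the nonconstant periodic solutions of \eqref{prof} are the translates of $-12p$, where
\begin{equation}\label{p}
p(x)=e_2-dk^2\cn^2(\sqrt d\,x,k),\qquad d=e_1-e_3,\qquad X=2K/\sqrt d,\qquad b^2=12g_2 .
\end{equation}
Here $K$ and $E$ are the complete elliptic integrals of modulus $k\in(0,1)$, and $K'=K(\sqrt{1-k^2})$. We have $p'^2=4p^3-g_2p-g_3$ and $p''=6p^2-g_2/2$.

\begin{lemma}\label{l:sel}
For each $X>2\pi$, exactly one modulus $k=k(X)$ makes $-12p$ satisfy \eqref{sel}, and it is a simple root of this condition. The map $X\mapsto k(X)$ is an increasing diffeomorphism from $(2\pi,\infty)$ onto $(0,1)$.
\end{lemma}

\begin{proof}
Put $t=\pi K'/K$, which decreases from $\infty$ to $0$ with $k$.
By the Fourier series \eqref{fourier}, condition \eqref{sel} says that $(X/2\pi)^2$ is the mean of $n^2$ with respect to the weights $n^4/\sinh^2(nt)$, $n\ge1$.
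The $t$-derivative of this mean is $-2$ times the covariance of the increasing sequences $n^2$ and $n\coth(nt)$, so it is negative. The mean tends to $1$ as $t\to\infty$ and to $\infty$ as $t\to0$.
\end{proof}

The next statement is essentially that of \cite{EMR}. We include the proof because we need both signs of $\delta$.

\begin{proposition}\label{p:cont}
For $X$ in a compact subinterval of $(2\pi,\infty)$ and $|\delta|$ small, \eqref{prof} has a solution $U_{X,\delta}$ of minimal period $X$, smooth in $(x,X,\delta)$, such that $U_{X,0}=-12p$ with $k=k(X)$ and
\begin{equation}\label{refl}
U_{X,-\delta}(x)=U_{X,\delta}(-x).
\end{equation}
If $\delta_n\to0^+$, $X_n\to X$, and $X_n$-periodic waves converge in $C^2_{\rm loc}$ to $U_{X,0}$, then for large $n$ they are translates of $U_{X_n,\delta_n}$.
\end{proposition}

\begin{proof}
For given $(X,k)$ let $U_0=-12p$ and $b^2=12g_2$. By \eqref{fourier}, $\partial_kb>0$ at fixed $X$, so $k$ may replace $b$ as a parameter. We solve
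\[
\delta(U'''+U')+U''+\tfrac12(U^2-b^2)=\theta U_0',\qquad U-U_0\perp U_0',
\]
for $(U,\theta)$ near $(U_0,0)$. The linearization at $\delta=0$ is $(\varphi,\theta)\mapsto\varphi''+U_0\varphi-\theta U_0'$.
It is invertible, because the periodic kernel of the Lam\'e operator $-\partial_x^2+12p$ is spanned by $p'$ \cite{MW}.
We obtain a locally unique solution, smooth in $(X,k,\delta)$. Multiplying the equation by $U'$ gives
$\theta\av{U_0'U'}=\delta\av{U'^2-U''^2}$.
So for $\delta\neq0$ we have $\theta=0$ if and only if \eqref{sel} holds. By Lemma \ref{l:sel}, this determines $k$ uniquely and smoothly near $k(X)$.
Local uniqueness gives \eqref{refl}. It also gives the last assertion, since the orthogonality condition can be achieved by a small translation.
\end{proof}

\begin{lemma}\label{l:hopf}
There is $\eps>0$ such that, for small $\delta>0$, a wave exists for every $X\in(2\pi,2\pi+\eps]$.
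Waves of the form $U=b+a\,u(\kappa x)$, with $a>0$ small, $(b,\kappa)$ near $(1,1)$, and $u$ a $2\pi$-periodic function $C^2$-close to $\cos$, are determined up to translation by their period.
\end{lemma}

\begin{proof}
Normalize the translation and $a$ so that the first harmonic of $u(y)$ is $\cos y$. Solve
\[
\delta(\kappa^3u'''+\kappa u')+\kappa^2u''+bu+\tfrac a2u^2=\theta\sin y
\]
for $(u,b,\theta)$ as smooth functions of $(a,\kappa,\delta)$ near $(0,1,0)$.
This is possible since $(\varphi,\dot b,\theta)\mapsto\varphi''+\varphi+\dot b\cos y-\theta\sin y$ is invertible when $\varphi\perp\cos y,\sin y$.
As before, $\theta=0$ is equivalent to $\kappa^2=\av{u'^2}/\av{u''^2}$.
At $a=0$ we have $u=\cos y$, so this equation defines a smooth function $\kappa(a,\delta)$ with $\kappa(0,\delta)=1$. It is even in $a$, by the shift $y\mapsto y+\pi$.
At $\delta=0$ we find $u=\cos y+a(\frac1{12}\cos2y-\frac14)+O(a^2)$, whence $\kappa^2=1-a^2/12+O(a^4)$.
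Thus $\partial_a^2\kappa<0$ near $(0,0)$, and $\kappa$ is strictly decreasing in $a$ on an interval $[0,a_0]$ independent of $\delta$.
\end{proof}

\subsection{A priori bounds and compactness}

\begin{lemma}\label{l:apriori}
For small $\delta>0$, every wave satisfies $1-C\delta\le b^2\le C$ and $\|U^{(j)}\|_\infty\le C_j$ for all $j\ge0$. The constants do not depend on $\delta$ or on the wave.
\end{lemma}

\begin{proof}
Put $M_0=\|U\|_\infty\ge b$, $M_1=\|U'\|_\infty$ and $I=\av{U'^2}=\av{U''^2}$. The differentiated profile equation is
\begin{equation}\label{dprof}
\delta G+U'''+UU'=0,\qquad G=U''''+U''.
\end{equation}
Multiplying it by $U''+U^2/2$ gives $\av{U'''^2}=I+\av{U(U''^2-U'^2)}$. Together with the Cauchy--Schwarz inequality $I^2\le\av{U'^2}\av{U'''^2}$, this yields
\[
I\le\av{U'''^2}\le(1+2M_0)I .
\]
Next we square \eqref{dprof} in the form $-UU'=U'''+\delta G$, multiply \eqref{dprof} by $G$, and multiply \eqref{prof} by $2U'^2$. These operations give, respectively,
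\begin{gather*}
\av{U^2U'^2}=\av{U'''^2}+\delta^2\av{G^2},\qquad
\delta\av{G^2}=\av{\tfrac12U'^3-\tfrac52U'U''^2},\\
b^2I-\av{U^2U'^2}=\delta\av{2U'^3-4U'U''^2}.
\end{gather*}
Hence $|b^2I-\av{U'''^2}|\le9\delta M_1I$, and so
\begin{equation}\label{bbound}
1-9\delta M_1\le b^2\le1+2M_0+9\delta M_1 .
\end{equation}

Suppose $M_0\ge1$. By \eqref{prof2}, $\|U''\|_\infty\le CM_0^2$, so $M_1\le CM_0^{3/2}$ by interpolation.
Thus $|U|\ge M_0/2$ on an interval of length $cM_0^{-1/2}$ around a point $x_0$ where $|U|$ is maximal.
Let $\varphi$ be the sixth power of a fixed cutoff function equal to $1$ on $[x_0-1,x_0+1]$. Then \eqref{prof} gives
\[
\int U^2\varphi=b^2\int\varphi-2\int U(\varphi''-\delta\varphi'''-\delta\varphi')\le Cb^2+\tfrac12\int U^2\varphi+C .
\]
Therefore $M_0^{3/2}\le C(1+b^2)\le CM_0+C\delta M_0^{3/2}$, by \eqref{bbound}. For small $\delta$ this bounds $M_0$.
The derivatives are bounded inductively from \eqref{prof2}, and \eqref{bbound} gives the lower bound on $b$.
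\end{proof}

In the variables $U$, $V=U'$ and $Z=U''+U$, equation \eqref{prof} is a slow-fast system with fast equation $\delta Z'=-Z+U+(b^2-U^2)/2$.
We apply Fenichel's theorem \cite{Fe}, as in \cite[Section 2]{JNRZ}.
The slow manifold is normally attracting, so it contains every orbit that stays in a given compact set for all $x$.
By Lemma \ref{l:apriori}, for small $\delta$ every wave is thus a closed orbit of a planar system
\begin{equation}\label{planar}
U'=V,\qquad V'=\tfrac12(b^2-U^2)+O(\delta),
\end{equation}
where the error is $O(\delta)$ in $C^1$. The equilibria are exactly $(\pm b,0)$.

All critical points of $U$ are therefore nondegenerate, and its local minima are the crossings of the transversal segment $\{V=0,\ |U|<b\}$.
A closed planar orbit meets a transversal at most once. So $U$ is \emph{unimodal}: it has one minimum and one maximum per period, and
\[
-b<\min U<b<\max U .
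\]
In statements about arbitrary waves we place the maximum at $x=0$.

\begin{proposition}\label{p:tri}
Let $U_n$ be waves with parameters $\delta_n\to0^+$, $b_n$ and $X_n$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(S)] $X_n\to2\pi$, $b_n\to1$, $U_n\to1$, and $(U_n-b_n)/(U_n(0)-b_n)\to\cos x$ in $C^\infty_{\rm loc}$.
\item[(C)] $X_n\to X\in(2\pi,\infty)$, and $U_n$ is a translate of $U_{X_n,\delta_n}$.
\item[(P)] $X_n\to\infty$, $b_n\to b=7/5$, and $W_n:=U_n+b_n\to W:=3b\sech^2(\sqrt b\,x/2)$ in $C^\infty_{\rm loc}$.
Let $I_n\ni0$ be the interval between consecutive minima. Then $I_n$ exhausts $\R$, and
\begin{equation}\label{tail}
\lim_{R\to\infty}\limsup_{n\to\infty}\Big(\sup_{I_n\setminus[-R,R]}(|W_n|+|W_n'|)+\int_{I_n\setminus[-R,R]}|W_n'|\Big)=0 .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{l:apriori} we may assume that $b_n\to b\ge1$ and $U_n\to U$ in $C^\infty_{\rm loc}$. The limit is a bounded solution of $U''=(b^2-U^2)/2$ with $U(0)\ge b$ and $U'(0)=0$. Thus $U(0)\in[b,2b]$.

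If $U(0)=b$, the $C^1$ convergence in \eqref{planar} shows that the normalized profiles in (S) converge to $\cos(\sqrt b\,x)$. Unimodality gives $X_n\to2\pi/\sqrt b$. Higher derivatives converge by \eqref{prof2}, and \eqref{sel} gives $b=1$.

If $b<U(0)<2b$, then $U$ is a cnoidal wave, and $X_n$ tends to its minimal period by unimodality. The limit satisfies \eqref{sel}, so Proposition \ref{p:cont} gives (C).

If $U(0)=2b$, then $U=W-b$. Its only critical point is the nondegenerate maximum at $0$, so $I_n$ exhausts $\R$.
On each side of $0$ in $I_n$, the function $W_n$ is positive and monotone. Also $W_n'^2\le CW_n$, since $W_n>0$ and $W_n''$ is bounded. These facts give \eqref{tail}.
We may now pass to the limit in \eqref{sel}, written as $\int_{I_n}U_n'(U_n'''+U_n')=0$. Since
\begin{equation}\label{pulse}
\int_\R(W'^2-W''^2)=\tfrac{24}5b^{5/2}-\tfrac{24}7b^{7/2},
\end{equation}
we get $b=7/5$.
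\end{proof}

\subsection{Uniqueness for all periods}

Write $\ell=\delta(\partial_x^3+\partial_x)+\partial_x^2+U$, so that $L=-\partial_x\ell$. For $\delta>0$ the map
\begin{equation}\label{ell}
H^3_{\rm per}\times\R\ni(\varphi,\beta)\longmapsto\ell\varphi-\beta\in L^2_{\rm per}
\end{equation}
is Fredholm of index one, and its kernel is isomorphic to $\ker L_0$. It is therefore onto if $\ker L_0$ is spanned by $U'$.

\begin{lemma}\label{l:ker}
In case (P), $\ker L_0$ is spanned by $U_n'$ for large $n$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence there are real periodic $\varphi_n$ with $\ell\varphi_n=\beta_n$, $\varphi_n'(0)=0$ and $\|\varphi_n\|_\infty=1$.
The numbers $\beta_n=\av{U_n\varphi_n}$ are bounded, and so are all derivatives of $\varphi_n$, by the linearization of \eqref{prof2}.
A subsequence converges to a bounded even solution of $\varphi''+(W-b)\varphi=\beta$.
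The bounded homogeneous solutions are the multiples of $W'$, so $\varphi=(\beta/b)\,\partial_b(W-b)$.

Multiplying $\ell\varphi_n=\beta_n$ by $U_n'$ and using \eqref{dprof} gives $\int_{I_n}U_n'(\varphi_n'''+\varphi_n')=0$.
By \eqref{tail} we may pass to the limit. We find that $\beta$ times the $b$-derivative of \eqref{pulse} vanishes. This derivative is $12b^{3/2}(1-b)\ne0$, so $\beta=0$ and $\varphi=0$.

Hence the points $x_n\in I_n$ where $|\varphi_n|=1$ go to infinity. By \eqref{tail}, a subsequence of $\varphi_n(x_n+\cdot)$ converges to a bounded nonzero solution of $\varphi''=b\varphi$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:waves}]
By Proposition \ref{p:tri} and Lemma \ref{l:ker}, there is $X_1$ such that, for small $\delta$, all waves with $X\ge X_1$ satisfy $\dim\ker L_0=1$ and $U(0)-b\ge1$.

For small $\delta$, waves exist for all $X\in(2\pi,X_1]$, by Proposition \ref{p:cont} and Lemma \ref{l:hopf}.
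Suppose that two distinct waves shared a period $X_n\le X_1$ along a sequence $\delta_n\to0$. Along a subsequence, both would fall under (S) or both under (C). This contradicts Lemma \ref{l:hopf} or Proposition \ref{p:cont}.

Now fix a small $\delta$ and let $X\ge X_1$. The restriction of \eqref{ell} to $\varphi'(0)=0$ is an isomorphism, so each wave continues uniquely to nearby periods.
By Lemma \ref{l:apriori}, any sequence of waves with periods tending to $X$ has a convergent subsequence. The limit is nonconstant because $U(0)-b\ge1$, and it has minimal period $X$ because it is a limit of unimodal functions.
So the number of waves of period $X$ is finite and locally constant on $[X_1,\infty)$. It equals one at $X_1$.
\end{proof}

\section{Spectrum away from the origin}\label{s:high}

Let $Lv=\lambda v$ with $v(x+X)=e^{i\xi X}v(x)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$ on one period.
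Since $\partial_x$ is skew and $\cH$ is symmetric, \eqref{L} gives the identity
\begin{equation}\label{energy}
\Re\lambda\,(v,\cH v)=-\delta\Re(v''+v'''',\cH v).
\end{equation}
It holds for any real periodic $U$, whether or not $U$ solves \eqref{prof}.

\subsection{Boundedness of unstable eigenvalues}

The following bound is proved in \cite{JNRZ} by asymptotic ODE methods. Identity \eqref{energy} gives a shorter argument.

\begin{lemma}\label{l:hf}
If $0<\delta\le1$, $\lambda\in\sigma(L)$ and $\Re\lambda\ge0$, then $|\lambda|\le C$, where $C$ depends only on $\|U\|_{W^{1,\infty}}$.
\end{lemma}

\begin{proof}
By interpolation,
\[
\Re(v''+v'''',\cH v)=\|v'''\|^2-\|v''\|^2-\Re(v'',Uv)+\Re(v''',(Uv)')\ge\tfrac12\|v'''\|^2-C\|v\|^2 .
\]
If $(v,\cH v)\ge0$, then \eqref{energy} gives $\|v'''\|\le C\|v\|$. Otherwise $\|v'\|^2\le\|U\|_\infty\|v\|^2$. In both cases $\|v'\|\le C_1\|v\|$.
Let $v_\flat$ be the part of $v$ with Fourier frequencies in $[-2C_1,2C_1]$. Then $\|v_\flat\|^2\ge\frac34\|v\|^2$, and $|\lambda|\,\|v_\flat\|^2=|(v,L^*v_\flat)|\le C\|v\|^2$.
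\end{proof}

\subsection{The KdV spectrum}

In this subsection $\delta=0$ and $U=-12p$. We recall the squared eigenfunctions of \cite{KSF,Sp,BD}.
For $z=\wp(\alpha)$ and $y=\wp'(\alpha)$, let
\[
w(x)=\frac{\sigma(x+\omega'+\alpha)^2}{\sigma(x+\omega')^2}\,e^{-2x\zeta(\alpha)},\qquad
\Theta(\alpha)=e^{4\alpha\zeta(X/2)-2X\zeta(\alpha)},
\]
where $\sigma$ and $\zeta$ are the Weierstrass functions. Then $w(x+X)=\Theta w(x)$.
For $z\notin[e_3,e_2]$ we may normalize $w=(p-z)e^\phi$, with $\phi'=-y/(p-z)$ and $\phi(0)=0$. Differentiation gives
\begin{equation}\label{wder}
w'=(p'-y)e^\phi,\qquad w''=\Big(p''-y\frac{p'-y}{p-z}\Big)e^\phi,\qquad w'''=\big(12pp'-4y(2p+z)\big)e^\phi .
\end{equation}
Hence, for all $\alpha$, the function $v=w'$ satisfies
\begin{equation}\label{Hv}
\cH v=\lambda_0w,\qquad Lv=\lambda_0v,\qquad\lambda_0=-4y .
\end{equation}

The function $w$ is the square of Hermite's solution of $\psi''=(2p+z)\psi$. We use the classical spectral theory of this Lam\'e equation \cite{WW,MW}.
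It says that $|\Theta|=1$ if and only if $z\in\Sigma$, and that $\Theta=1$ at $z=e_j$. As $z$ crosses the band $[e_2,e_1]$, the argument of $\Theta$ changes monotonically by $2\pi$. Moreover
\begin{equation}\label{dTheta}
\frac{d\log\Theta}{d\alpha}=2X(z-m),\qquad\frac{d\lambda_0}{d\alpha}=-2(12z^2-g_2).
\end{equation}
Since $m\notin\Sigma$, the Bloch parameter $\xi$ and $z$ are equivalent local coordinates in the interior of $\Sigma$.

We shall need the quadratic
\begin{equation}\label{M}
M(z)=-4\av{(p-z)(2p+z)}=4z^2+4mz-\tfrac23g_2 .
\end{equation}
The functions $\psi_1=\sqrt d\dn(\sqrt d\,x)$ and $\psi_2=k\sqrt d\cn(\sqrt d\,x)$ satisfy $\psi_j^2=e_j-p$ and $\psi_j''=(2p+e_j)\psi_j$. Therefore
\begin{equation}\label{Mneg}
M(e_j)=-4\av{\psi_j'^2}<0\quad(j=1,2),\qquad\text{and by convexity}\qquad M<0\ \text{ on }[e_2,e_1].
\end{equation}

\begin{proposition}\label{p:kdv}
For every cnoidal wave, the eigenvalues of $L_\xi$ are the numbers $-4y\in i\R$ with $z\in\Sigma$ and $\Theta=e^{i\xi X}$. The nonzero eigenvalues are simple.
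Zero is an eigenvalue only for $\xi=0$, and it has multiplicity three.
For small $\xi$ the three small eigenvalues are $i\xi\nu_j(\xi)$, with $\nu_j$ real and smooth and the $\nu_j(0)$ distinct.
They correspond to points $z_j(\xi)\to e_j$, and $z_2(\xi)=e_2+c\xi^2+O(\xi^4)$ with $c>0$.
\end{proposition}

The distinctness of the $\nu_j(0)$ is the classical strict hyperbolicity of the Whitham system \cite{Le}. The simplicity statement was assumed in \cite{JNRZ} and checked by computer in \cite{Ba} for the stable range.

\begin{proof}
Let $\lambda=i\tau$ with $\tau\ge0$. The corresponding values of $z$ solve $4z^3-g_2z-g_3=-\tau^2/16$.
For $\tau$ less than some $\tau_*$ there are three real roots, with $z_3\le e_3<m<e_2\le z_2<z_1\le e_1$. The roots $z_1$ and $z_2$ merge at $\tau_*$, and for $\tau>\tau_*$ only $z_3$ is real.
Write the multipliers as $e^{iX\xi_j(\tau)}$, with $\xi_j$ continuous and $\xi_j(0)=0$. By \eqref{dTheta},
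\[
\xi_j'=\frac{m-z_j}{4\prod_{i\ne j}(z_j-z_i)} .
\]
Thus $\xi_1'<0<\xi_3'$. Using $z_2+z_3=-z_1$ and $z_2z_3=z_1^2-g_2/4$, we also find
\[
\xi_2'-\xi_3'=\frac{-3M(z_1)}{16(z_1-z_2)(z_1-z_3)(z_2-z_3)}>0
\]
by \eqref{Mneg}. Together $z_1$ and $z_2$ sweep $[e_2,e_1]$ once, so $\xi_2(\tau_*)-\xi_1(\tau_*)=2\pi/X$. Consequently
\[
\xi_1<0<\xi_3<\xi_2\le\xi_1+2\pi/X\qquad\text{for }0<\tau\le\tau_*,
\]
with equality only at $\tau_*$, where the first two points coincide.
So distinct points $\alpha$ over the same $\lambda\neq0$ never have the same unimodular multiplier. Negative $\tau$ follow by conjugation.

For small $\tau>0$ the three multipliers are distinct, so the three solutions $w'$ form a basis.
The periodic Evans function is therefore $\prod_{j=1}^3(\Theta(\alpha_j)-e^{i\xi X})$, where $\wp'(\alpha_j)=-\lambda/4$. Both expressions are entire in $\lambda$, so they agree for all $\lambda$.
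The order of vanishing of the Evans function is the algebraic multiplicity \cite{G1}. By the product formula, it is the sum of the orders of $\Theta-e^{i\xi X}$ at the distinct points $\alpha$ over $\lambda$.
By \eqref{dTheta}, every such zero is simple. This proves the statements on multiplicities.

Finally, $\nu_j(0)=1/\xi_j'(0)$, and $z_2=e_2-\tau^2/(16(12e_2^2-g_2))+O(\tau^4)$ with $12e_2^2-g_2<0$.
\end{proof}

\subsection{Expansion of eigenvalues as $\delta\to0$}

Although the perturbation is singular, finite systems of eigenvalues behave regularly.

\begin{lemma}\label{l:pert}
Let the periodic coefficient $U$ depend continuously on $\delta$ and other parameters, with values in every $H^n$.
Then on compact sets of $\lambda$, the eigenvalues of $L_\xi$ and their total spectral projections are continuous at $\delta=0$, from both sides.
If the dependence of $U$ is smooth, each total spectral subspace has a smooth basis, in which the matrix of $L_\xi$ is smooth.
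\end{lemma}

\begin{proof}
With $D=\partial_x+i\xi$ we have $\lambda-L_\xi=(1+\delta D)\mathcal T$, where
\[
\mathcal T=D^3+D+(1+\delta D)^{-1}\big(\lambda+D(U-1)\big).
\]
The operator $\mathcal T:H^{n+3}\to H^n$ is norm continuous in all parameters.
So near a point of the resolvent set at $\delta=0$, the resolvent $\mathcal T^{-1}(1+\delta D)^{-1}$ exists and is norm continuous from $H^n$ to $H^{n+2}$.
In the smooth case, the resolvent identity shows that it is $C^j$ with a loss of finitely many derivatives.
Integrate around a contour, and apply the resulting projections to a fixed basis of the unperturbed subspace, which consists of smooth functions.
\end{proof}

For the family $U_{X,\delta}$ we write $L_\xi^\delta$. Reflection, using \eqref{refl}, and complex conjugation give, with multiplicities,
\begin{equation}\label{sym}
\sigma(L_{-\xi}^{-\delta})=-\sigma(L_\xi^\delta),\qquad\sigma(L_\xi^{-\delta})=-\overline{\sigma(L_\xi^\delta)} .
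\end{equation}

\begin{proposition}\label{p:formula}
Each nonzero KdV eigenvalue continues to a simple eigenvalue $\lambda(\xi,\delta,X)$, smooth in all variables. Its imaginary part is even in $\delta$, and
\[
\Re\lambda=\delta\,\Gamma(\xi,\delta,X),
\]
where $\Gamma$ is smooth and even in $\delta$, and $\Gamma(\xi,0,X)=\Lambda(z)$.
\end{proposition}

\begin{proof}
Everything except the value of $\Gamma$ follows from Proposition \ref{p:kdv}, Lemma \ref{l:pert} and \eqref{sym}.
Divide \eqref{energy} by $\delta$, let $\delta\to0$, and use \eqref{Hv}. We get
\[
\Gamma(\xi,0,X)\,\av{w'\bar w}=-\av{w'''\bar w}-\av{w'''\bar w''}.
\]
Here $y\neq0$ and $\phi$ are purely imaginary, and any function of $p$ multiplied by $p'$ has mean zero. So \eqref{wder} gives $\av{w'\bar w}=y(z-m)$ and $\av{w'''\bar w}=yM(z)$. It also gives
\begin{align*}
\av{w'''\bar w''}&=y\Big\langle12p\,\frac{p'^2-y^2}{p-z}+4y^2-8pp''\Big\rangle\\
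&=y\big\langle48p(p^2+pz+z^2)-12g_2p+4y^2-48p^3+4g_2p\big\rangle\\
&=y\,(16z^3+48mz^2-8g_2m-4g_3),
\end{align*}
where we used $\av{p^2}=g_2/12$. The sum of the last two means is $yP(z)$.
\end{proof}

\section{Spectrum at the origin and subcharacteristic conditions}\label{s:low}

Fix $X_*>2\pi$. For $(\xi,\delta,X)$ near $(0,0,X_*)$, Lemma \ref{l:pert} gives a smooth $3\times3$ matrix $\cM(\xi,\delta,X)$ whose eigenvalues are those of $L_\xi^\delta$ in a fixed small disc around $0$.

\begin{proposition}\label{p:normal}
There are smooth real functions $\nu_j$ and $A_j$ of $(\xi,\delta,X)$, $j=1,2,3$, even in $\xi$ and in $\delta$, with the $\nu_j$ distinct, such that
\begin{equation}\label{normal}
\det(\lambda-\cM)=\prod_j(\lambda-i\xi\nu_j)-\delta\sum_jA_j\prod_{l\ne j}(\lambda-i\xi\nu_l).
\end{equation}
Moreover $A_j(\xi,0,X)=\Lambda(z_j(\xi))$.
\end{proposition}

\begin{proof}
At $\xi=0$ we have $L_0U'=0$ and $L_01=-U'$. So $\det(\lambda-\cM)$ is divisible by $\lambda^2$ there.

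We claim that also $\partial_\xi\det\cM=0$ at $\xi=0$. The function $U'$ gives a right null vector of $\cM$, and the mean gives a left null vector, which is nonzero since $1$ lies in the spectral subspace.
The adjugate of $\cM$ is a multiple of their tensor product. Hence $\partial_\xi\det\cM$ is a multiple of $\av{(\partial_\xi L_\xi)U'}=-i\av{UU'}=0$.

Put $\Delta(\tau)=\det(\tau+i\cM)$, whose roots are the numbers $\lambda/i$. By the second symmetry in \eqref{sym}, changing the sign of $\delta$ conjugates the coefficients of $\Delta$. Therefore
\[
\Delta=F+i\delta G,\qquad F=\tau^3+F_2\tau^2+F_1\tau+F_0,\qquad G=G_2\tau^2+G_1\tau+G_0,
\]
with real smooth coefficients that are even in $\delta$.
By the first symmetry, $F_2,F_0,G_1$ are odd in $\xi$, while $F_1,G_2,G_0$ are even.
The vanishing properties above then give $F_j=O(\xi^{3-j})$ and $G_j=O(\xi^{2-j})$. Thus
\[
F(\xi\nu)=\xi^3\hat F(\nu),\qquad G(\xi\nu)=\xi^2\hat G(\nu),
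\]
where $\hat F$ and $\hat G$ have smooth coefficients, even in $\xi$ and $\delta$.

By Proposition \ref{p:kdv}, $\hat F$ has three distinct real roots $\nu_j$ at $\delta=0$, and so also nearby.
Set $A_j=\hat G(\nu_j)/\hat F'(\nu_j)$. Lagrange interpolation of $\hat G$ gives \eqref{normal}.
For fixed $\xi\neq0$ the roots of \eqref{normal} are $i\xi\nu_j+\delta A_j+O(\delta^2)$. Proposition \ref{p:formula} then identifies $A_j(\xi,0,X)$, and the case $\xi=0$ follows by continuity.
\end{proof}

\begin{corollary}\label{c:low}
Let $\delta>0$.
\begin{enumerate}
\item[(i)] For $\xi\ne0$, the matrix $\cM$ has an eigenvalue with positive real part if and only if some $A_j>0$. If all $A_j<0$, all its eigenvalues have negative real part.
\item[(ii)] For $\xi=0$, the eigenvalues are $0$, $0$ and $\delta\sum_jA_j$.
\item[(iii)] If all $A_j<0$ at $\xi=0$, then (H1), (H2) and (D3) hold, and the eigenvalues of $\cM$ satisfy $\Re\lambda\le-\theta\xi^2$ for small $\xi$ and some $\theta=\theta(\delta,X)>0$.
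\end{enumerate}
\end{corollary}

\begin{proof}
Part (ii) is immediate. For (i), an index with $A_j=0$ contributes the imaginary root $i\xi\nu_j$, which we factor out. The other roots solve
\begin{equation}\label{secular}
1=\delta\sum_{A_j\ne0}\frac{A_j}{\lambda-i\xi\nu_j}.
\end{equation}
This equation has no imaginary root. Freeze $A_j$ and $\nu_j$, and decrease the factor $\delta$ in \eqref{secular} towards $0$. No root crosses the imaginary axis, and in the end the roots are $i\xi\nu_j+\delta A_j+O(\delta^2)$.
So the number of roots with positive real part equals the number of positive $A_j$.

For (iii), put $\lambda=i\xi\nu$. Then \eqref{secular} reads $\sum_jA_j/(\nu-\nu_j)=i\xi/\delta$.
At $\xi=0$ the left side has two simple real zeros $\beta_1,\beta_2$, which interlace the $\nu_j$. Its derivative there is $S_l=\sum_j|A_j|(\beta_l-\nu_j)^{-2}>0$. For fixed $\delta$, the two critical eigenvalues are therefore
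\[
\lambda_l=i\beta_l\xi-\frac{\xi^2}{\delta S_l}+O(\xi^3),\qquad l=1,2 .
\]
This gives (H2) and the quadratic bound. Condition (D3) follows from (ii) and $L_01=-U'$.

In particular \eqref{ell} is onto. Given $\chi\in C^\infty[0,X]$, we can thus find a periodic $\varphi$ and a constant $\beta$ with $\ell(\varphi+\chi)=\beta$.
The jump of $(\chi,\chi',\chi'')$ between $0$ and $X$ is arbitrary. So variations of $(\mathbf u,q)$ alone already give full rank in (H1).
\end{proof}

The interlacing of the $\beta_l$ with the $\nu_j$, together with $\sum_jA_j<0$, is the counterpart at $\delta>0$ of the subcharacteristic conditions of \cite{NR,JNRZ}.

\section{Sign of the stability index}\label{s:sign}

In this section $\delta=0$ and $k=k(X)$. Since $e_3<m<e_2$, the function $\Lambda$ has the sign of $-P$ on $[e_2,e_1]$ and the sign of $P$ on $(-\infty,e_3]$.

\subsection{The lower threshold}

\begin{proposition}\label{p:lower}
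As a function of $X\in(2\pi,\infty)$, $P(e_2)$ has exactly one zero $X_-$. This zero is simple, and $P(e_2)$ is negative before it and positive after it. Moreover $0.88<k(X_-)^2<0.89$, and for $X\ge X_-$ we have $P'>0$ on $[e_2,\infty)$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a moment inequality.} By \eqref{moments},
\[
P(z)=20\av{p'^2}-8y^2+(1+12z)M(z).
\]
Put $j_n=\av{\psi_2^{2n}\psi_2'^2}$. Then $\av{p'^2}=4j_1$, and $M(e_2)=-4j_0$ by \eqref{Mneg}.
Since $\av{p''^2}=-12\av{pp'^2}$, the selection principle reads $1+12e_2=12j_2/j_1$. Hence
\[
P(e_2)=16\,(5j_1^2-3j_0j_2)/j_1 .
\]
We take $\sigma=\cn^2$ as variable of integration and put $\rho=(1-k^2)/k^2\in(0,\infty)$. Then $P(e_2)$ is a smooth positive multiple of $5J_1^2-3J_0J_2$, where
\[
J_n(\rho)=\int_0^1\sigma^{n-1/2}\sqrt{(1-\sigma)(\rho+\sigma)}\,d\sigma .
\]
The ratio $J_1^2/(J_0J_2)$ tends to $7/10$ as $\rho\to0$ and to $1/2$ as $\rho\to\infty$. So $P(e_2)>0$ for small $\rho$, and $P(e_2)<0$ for large $\rho$.

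\emph{Step 2: a Riccati equation.} Let $r=J_1/J_0$. By \eqref{rec} and \eqref{ric},
\[
5J_1^2-3J_0J_2=\tfrac17J_0^2\,\Psi(\rho,r),\qquad\Psi(\rho,r)=35r^2-12r+3\rho(4r-1),
\]
and
\[
\frac{dr}{d\rho}=\mathcal F(\rho,r):=\frac{5r^2-2r+\rho(4r-1)}{2\rho(1+\rho)} .
\]
The quadratic $\Psi(\rho,\cdot)$ has a unique positive root $\hat r(\rho)$. It decreases from $12/35$ to $1/4$, and $\Psi_r>0$ there. Thus $P(e_2)$ is a smooth positive multiple of $h=r-\hat r$.

On the curve $r=\hat r$ we have $3\rho(4r-1)=r(12-35r)$, and so $3\rho(1+\rho)\mathcal F=r(3-10r)$. On this curve, therefore,
\[
3\rho(1+\rho)(\Psi_\rho+\Psi_r\mathcal F)=r\big(225r-700r^2+\rho(72-225r)\big)=\frac{7r^2(9-20r-25r^2)}{4r-1}.
\]
It follows that $h'=\mathsf a(\rho)h+\mathsf g(\rho)$, where $\mathsf a$ is smooth and $\mathsf g=\mathcal F(\rho,\hat r)-\hat r'$ has the sign of $9-20\hat r-25\hat r^2$.
This sign is negative on an interval $(0,\rho_c)$ and positive on $(\rho_c,\infty)$.

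Hence $he^{-\int\mathsf a}$ has negative derivative on $(0,\rho_c)$ and positive derivative on $(\rho_c,\infty)$.
It is negative for large $\rho$, so it is negative on all of $[\rho_c,\infty)$. It is positive near $0$. It thus has exactly one zero, which lies in $(0,\rho_c)$ and is simple.
Since $\rho$ is a decreasing function of $X$, the first assertions follow.

\emph{Step 3: location.} We have $r=-\av{p'^2}/(dk^2M(e_2))$. By \eqref{moments} and \eqref{roots}, this is
\[
r=\frac{2(k^4-k^2+1)E-(1-k^2)(2-k^2)K}{5k^2\big((2k^2-1)E+(1-k^2)K\big)} .
\]
Tabulated values of $K$ and $E$ \cite[Table 17.1]{AS} give
\[
\begin{array}{c|cccc}
k^2&K&E&r&\Psi\\\hline
0.88&2.49264&1.12074&0.3297&-0.021\\
0.89&2.53333&1.11286&0.3329&+0.006
\end{array}
\]
so that $0.88<k(X_-)^2<0.89$.
For $k^2\ge0.88$ we have $E/K<0.45$, since $E/K$ decreases. By \eqref{roots}, $e_2>0$ and $e_2+2m=d(1-2E/K)>0$.
Therefore $P'(z)=48z(z+2m)+6z+2(z+2m)>0$ for $z\ge e_2$.
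\end{proof}

\subsection{The upper threshold}

\begin{proposition}\label{p:upper}
There is $X_+>X_-$ with the following properties.
For $X_-\le X<X_+$ we have $P<0$ on $(-\infty,e_3]$. For $X>X_+$, $P$ takes a positive value on $(-\infty,e_3)$.
For $X=X_+$, $P$ is negative on $(-\infty,e_3]$ except at one interior point, where
\[
P=\partial_zP=0,\qquad\partial_z^2P<0,\qquad\partial_XP>0 .
\]
No other $X\ge X_-$ has a double root of $P$ in $(-\infty,e_3)$.
\end{proposition}

\begin{proof}
We use the parameter $T=\pi K/K'$, which increases with $X$. At $k^2=0.88$ we have $K'=1.62139$ and $T>4.8$. At $k^2=0.89$ we have $T<2K<5.1$.
So $T(X_-)\in(4.8,5.1)$, and it suffices to consider $T\ge4.8$.

Let $E_2,E_4,E_6$ be the Eisenstein series in $Q=e^{-2T}<6.8\cdot10^{-5}$. Put
\[
\gamma=(T/X)^2,\qquad s=\frac3{4\gamma},\qquad\theta=\frac6T+1-E_2\in\Big(\frac6T,\,1.26\Big).
\]
By \eqref{dual}, $m=\gamma(1-\theta)/3$. Inserting \eqref{moments}, \eqref{dual} and \eqref{ram} in the selection principle gives
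\begin{equation}\label{s}
s=\frac{15}7\,\frac{E_4^2-(1-\theta)E_6}{E_6-(1-\theta)E_4}
=\frac{15}7\,\frac{1+\sum_{n\ge1}(168nT-504)\sigma_5(n)Q^n}{1-\sum_{n\ge1}(120nT-240)\sigma_3(n)Q^n}.
\end{equation}
For $T\ge4.8$, each term of the two sums is positive and decreasing in $T$. At $T=4.8$ the sums are less than $0.021$ and $0.023$. Hence
\begin{equation}\label{sbound}
0<7s-15<0.7 .
\end{equation}

Write $z=-\gamma(2+\eta)/3$. By \eqref{dual}, the half-line $z\le e_3$ corresponds to $\eta\ge\eta_3$, where $0<\eta_3<49Q$.
Substitution in \eqref{Lambda} gives the exact formula
\begin{equation}\label{Pi}
\Pi(\eta,T):=\frac{189}{16\gamma^3}P(z)=f(\eta)-\theta g(\eta)+\cE,
\end{equation}
where
\begin{gather*}
f=45\eta-6\eta^2-7\eta^3,\qquad g=12+69\eta+21\eta^2,\\
\cE=(7s-15)\big(\eta^2+(3+\theta)\eta+2\theta\big)-(E_4-1)\big(42(1-\theta)+14s\big)+14(E_6-1).
\end{gather*}
The last two terms of $\cE$ are negative. So for $\eta\ge0$, \eqref{sbound} gives
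\begin{equation}\label{Pibound}
\Pi\le47.1\eta-5.3\eta^2-7\eta^3-\theta\,(10.6+68.3\eta+21\eta^2).
\end{equation}
In particular $\Pi<0$ for $\eta\ge3$. If $T\le12$, then $\theta\ge1/2$, and \eqref{Pibound} gives
\[
\Pi\le-5.3+12.95\eta-15.8\eta^2<0\qquad\text{for all }\eta\ge0 .
\]

It remains to treat $T\ge12$ and $0\le\eta\le3$.
In this range, $7s-15$ and its $T$-derivative are at most $10^4TQ$ in absolute value, by \eqref{s}. The functions $E_j-1$ and their $T$-derivatives are at most $1100Q$. Also $g\le408$ and $\eta^2+(3+\theta)\eta+2\theta\le21$.
Hence the remainder
\[
\Pi-(f-6g/T)=\cE-(1-E_2)g
\]
and its derivatives $\partial_T$, $\partial_\eta$, $\partial_\eta^2$ are at most $10^6Te^{-2T}<5\cdot10^{-4}$ in absolute value. Consequently
\[
\partial_T\Pi\ge72\,T^{-2}-10^6Te^{-2T}>0,\qquad\partial_\eta^2\Pi<-11 .
\]
So $\max_{0\le\eta\le3}\Pi$ is strictly increasing in $T$. Using $\eta^3\ge\frac34\eta-\frac14$, we find
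\[
f-0.39g\le-2.93+12.84\eta-14.19\eta^2<-0.02,\qquad\text{while}\qquad(f-0.388g)(\tfrac12)=0.046 .
\]
The maximum therefore vanishes at exactly one value $T_+$, and $0.388<6/T_+<0.39$. Let $X_+$ be the corresponding period.

At $T_+$ we have $\partial_\eta\Pi>3$ at $\eta=0.4$ and $\partial_\eta\Pi<-1$ at $\eta=0.5$. So the maximizer $\eta_+$ lies in $(0.4,0.5)$, and in particular $\eta_+>\eta_3$ for all $T\ge12$.
For $T>T_+$ we have $\Pi(\eta_+,T)>0$. By concavity, a double root can occur only when the maximum is zero.
Finally, at a double root the signs of $\partial_z^2P$ and $\partial_XP$ are those of $\partial_\eta^2\Pi$ and $\partial_T\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:index}]
Simplicity and the formula for $\lambda_1$ are Propositions \ref{p:kdv} and \ref{p:formula}. The maximum of $\Lambda$ on $\Sigma$ is attained, since $\Lambda\to-\infty$ as $z\to-\infty$.
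By Proposition \ref{p:lower}, $\Lambda(e_2)>0$ for $X<X_-$. For $X\ge X_-$ we have $\Lambda<0$ on $[e_2,e_1]$, except that $\Lambda(e_2)=0$ when $X=X_-$.
Proposition \ref{p:upper} gives the sign on $(-\infty,e_3]$.
\end{proof}

\begin{remark}
If the exponentially small remainders are dropped, $X_+$ becomes the algebraic number
$\sqrt{720/7}\,\big/\max_{\eta\ge0}(f/g)\approx26.0574$.
\end{remark}

\section{The stability diagram}\label{s:diagram}

\subsection{Bounded periods and the two thresholds}

\begin{proposition}\label{p:local}
There are smooth even functions $X_\pm(\delta)$, with $X_\pm(0)=X_\pm$, such that for every $X_*>2\pi$ the conclusions (i)--(iii) of Theorem \ref{t:main} hold for $U_{X,\delta}$ when $(X,\delta)$ is near $(X_*,0)$ and $\delta>0$.
\end{proposition}

\begin{proof}
If $X_*\notin[X_-,X_+]$, then $\Lambda>0$ at some interior point of $\Sigma$. Proposition \ref{p:formula} gives instability.

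Now let $X_*\in[X_-,X_+]$. By Lemma \ref{l:hf}, only a fixed bounded set of $\lambda$ matters. The KdV pairs $(\xi,\lambda_0)$ in this set form a compact set.
We cover it by one neighborhood of $(0,0)$, where Proposition \ref{p:normal} applies, and by finitely many neighborhoods where Proposition \ref{p:formula} applies.
By Lemma \ref{l:pert}, for $(X,\delta)$ near $(X_*,0)$ every eigenvalue with $\Re\lambda\ge0$ lies in one of them.

Suppose that all the functions $A_j$ and $\Gamma$ are negative at the given $(X,\delta)$. Then Corollary \ref{c:low} gives (H1), (H2), (D1) and (D3). It also shows that $(\xi,\lambda)=(0,0)$ is the only spectral pair with $\Re\lambda\ge0$, and that (D2) holds near this pair.
Elsewhere (D2) follows by compactness, since for fixed $\delta>0$ the operators $L_\xi$ are uniformly sectorial.
So the wave is diffusively stable. This settles the case $X_-<X_*<X_+$, where $\Lambda<0$ on $\Sigma$.

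Let $X_*=X_-$. Here $\Lambda$ vanishes only at $e_2$, so all the functions except $A_2$ are negative nearby. At $(\xi,\delta,X)=(0,0,X_-)$, Propositions \ref{p:kdv}, \ref{p:normal} and \ref{p:lower} give
\[
A_2=0,\qquad\partial_XA_2<0,\qquad\partial_\xi^2A_2=-\frac{2c\,P'(e_2)}{e_2-m}<0 .
\]
Since $A_2$ is even in $\xi$, it has a strict maximum at $\xi=0$ throughout a neighborhood of this point.
Define $X_-(\delta)$ by $A_2(0,\delta,X_-(\delta))=0$. This function is smooth and even.
For $X>X_-(\delta)$ we have $A_2<0$, and the wave is diffusively stable.
For $X=X_-(\delta)$ we have $A_2\le0$, and the wave is spectrally stable by Corollary \ref{c:low}.
For $X<X_-(\delta)$ we have $A_2>0$ at small $\xi\ne0$, and the same corollary gives instability.

Let $X_*=X_+$. Here $\Lambda$ vanishes only at one interior point of $(-\infty,e_3)$, which corresponds to a conjugate pair of nonzero simple eigenvalues. All the other functions are negative nearby.
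By Proposition \ref{p:upper}, the function $\Gamma$ of either eigenvalue satisfies at this point
\[
\Gamma=\partial_\xi\Gamma=0,\qquad\partial_\xi^2\Gamma<0,\qquad\partial_X\Gamma>0 .
\]
The local maximum of $\Gamma$ in $\xi$ is thus a smooth function of $(\delta,X)$, even in $\delta$, with positive $X$-derivative. Its zero set is the graph of a smooth even function $X_+(\delta)$.
The wave is diffusively stable for $X<X_+(\delta)$, spectrally stable for $X=X_+(\delta)$, and unstable for $X>X_+(\delta)$.
\end{proof}

\subsection{Small amplitudes and long periods}

\begin{proposition}\label{p:ends}
In cases (S) and (P) of Proposition \ref{p:tri}, the wave $U_n$ is unstable for large $n$.
\end{proposition}

\begin{proof}
In case (S), take $\xi=1/2$. The limiting operator $-\partial_x^3-\partial_x$ has eigenvalues $i(l^3-l)$, $l\in\frac12+\Z$, and the one with $l=1/2$ is simple.
By Lemma \ref{l:pert} it continues to eigenvalues $\lambda_n$, whose eigenfunctions tend to $e^{ix/2}$.
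The limit of $\cH$ acts on this function as $l^2-1\ne0$. So \eqref{energy} gives $\Re\lambda_n/\delta_n\to l^2-l^4=3/16$.

In case (P) we make no assumption on the size of $\delta_nX_n$. For $0\le\eps\le\delta_n$, set
\[
\mathcal L_n^\eps=\partial_x\cH_n-\eps(\partial_x^2+\partial_x^4),\qquad\cH_n=-\partial_x^2+b_n-W_n .
\]
The profile is thus kept fixed while the dissipation varies. Let $\lambda_*=i(l_*^3+bl_*)$ with $l_*=1/2$.

\emph{Step 1: the pulse has no eigenvalue near $\lambda_*$.}
The equation $\lambda v+v'''-bv'+(Wv)'=0$ has the well-known solutions (cf.\ \cite{PW})
\[
\partial_x\Big[e^{\mu x}\big(\mu-\sqrt b\tanh(\sqrt b\,x/2)\big)^2\Big],\qquad\mu^3-b\mu+\lambda=0 .
\]
For $\lambda\ne0$, each behaves like a nonzero multiple of $e^{\mu x}$ at both ends of the line.
At $\lambda_*$ the roots are $il_*$ and $-il_*/2\pm(b+3l_*^2/4)^{1/2}$. Choose $r_0>0$ so that, for $|\lambda-\lambda_*|\le r_0$, we have $\lambda\neq0$ and the roots have distinct real parts.
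Then the three solutions form a basis, and no nontrivial combination lies in $L^2(\R)$.

\emph{Step 2: real parts of nearby spectrum.}
Suppose that, along a subsequence, $\eps_n\in[0,\delta_n]$, $\lambda_n\in\sigma(\mathcal L_n^{\eps_n})$ and $\lambda_n\to\lambda$, with $|\lambda-\lambda_*|\le r_0$. Define $l_0\in\R$ by $l_0^3+bl_0=\Im\lambda$. We claim that
\begin{equation}\label{claim}
\Re\lambda_n=\eps_n\big(l_0^2-l_0^4+o(1)\big).
\end{equation}
Let $v_n$ be Bloch eigenfunctions normalized in $L^2(I_n)$. Expand them in the orthonormal basis $X_n^{-1/2}e^{ilx}$, $l\in\xi_n+(2\pi/X_n)\Z$. Then
\begin{equation}\label{symbol}
\big(\lambda_n-i(l^3+b_nl)+\eps_n(l^4-l^2)\big)\hat v_n(l)=-\widehat{(W_nv_n)'}(l).
\end{equation}
The imaginary part of the symbol grows like $|l|^3$. Thus $\|v_n'''\|\le C(\|v_n\|+\|v_n'\|)$, and $v_n$ is bounded in $H^3(I_n)$.
Every local limit of $v_n$ is an $L^2(\R)$ solution of the equation in Step 1, and so vanishes. Hence $v_n\to0$ in $H^2_{\rm loc}$, and \eqref{tail} gives $\|W_nv_n\|_{H^1(I_n)}\to0$.

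Fix $r>0$. For large $n$, the symbol in \eqref{symbol} has modulus at least $c_r(1+|l|)^3$ on $|l-l_0|\ge r$. So the part of $v_n$ with these frequencies tends to zero in $H^3$. It follows that
\[
(v_n,\cH_nv_n)\to l_0^2+b,\qquad(v_n''+v_n'''',\cH_nv_n)\to(l_0^4-l_0^2)(l_0^2+b).
\]
In the second limit we used $(v_n'''',W_nv_n)=-(v_n''',(W_nv_n)')\to0$. Now \eqref{energy} gives \eqref{claim}.

\emph{Step 3: existence of nearby spectrum.}
Put $\lambda^\pm=\lambda_*\pm r_0$. By Step 2, for large $n$ neither point lies in $\sigma(\mathcal L_n^\eps)$ for any $\eps\in[0,\delta_n]$. Fix such an $n$.
Let $N(\lambda,\eps)$ be the number of Floquet multipliers of $\mathcal L_n^\eps v=\lambda v$ in the open unit disc. For $\eps>0$ it is locally constant in $(\lambda,\eps)$ off the spectrum.

For $\eps=0$ the equation has order three, and $\partial_x(\mathcal L_n^0)^*=-\mathcal L_n^0\partial_x$.
For $\lambda\neq0$, differentiation therefore maps the solutions of the adjoint equation bijectively onto the solutions at $-\bar\lambda$.
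So the multipliers at $\lambda^-=-\overline{\lambda^+}$ are the inverse conjugates of those at $\lambda^+$. Thus $N(\lambda^+,0)+N(\lambda^-,0)=3$, and the two numbers are different.

For $\eps>0$, the fast variable $v'''$ satisfies $\eps(v''')'=-v'''-\eps v''-(U_nv)'-\lambda v$.
By Tikhonov's theorem on the fixed interval $I_n$, as $\eps\to0^+$ three multipliers converge to those at $\eps=0$ and the fourth converges to $0$.
Hence $N(\lambda^\pm,\delta_n)=N(\lambda^\pm,0)+1$, and these two numbers are also different.

The segment $[\lambda^-,\lambda^+]$ must then contain a point $\lambda_n\in\sigma(\mathcal L_n^{\delta_n})$. On this segment $l_0=1/2$, so \eqref{claim} gives $\Re\lambda_n=\delta_n(3/16+o(1))>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take the functions $X_\pm(\delta)$ of Proposition \ref{p:local}. If no $\delta_0$ worked, there would be waves $U_n$, with $\delta_n\to0^+$, each violating one of (i)--(iii). Apply Proposition \ref{p:tri}.
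In case (C) we contradict Proposition \ref{p:local}.
In cases (S) and (P), for large $n$ the period lies outside $[X_-(\delta_n),X_+(\delta_n)]$ and the wave is unstable by Proposition \ref{p:ends}. This is again a contradiction.
\end{proof}

\appendix
\section{Formulas for elliptic functions}\label{s:app}

The classical formulas below can be found in \cite{AS,WW,Za}. In the notation of \eqref{p},
\begin{equation}\label{roots}
e_1=\frac{d(2-k^2)}3,\qquad e_2=\frac{d(2k^2-1)}3,\qquad e_3=-\frac{d(1+k^2)}3,\qquad m=e_1-d\,\frac EK .
\end{equation}
Let $\sigma_j(n)$ be the sum of the $j$th powers of the divisors of $n$. With $\kappa=2\pi/X$ and $t=\pi K'/K$,
\begin{equation}\label{fourier}
p=m-\kappa^2\sum_{n\ge1}\frac{n\cos n\kappa x}{\sinh nt},\qquad
12g_2=\kappa^4\Big(1+240\sum_{n\ge1}\sigma_3(n)e^{-2nt}\Big).
\end{equation}

The relations $\av{p''}=0$, $\av{p'^2}=-\av{pp''}$ and $2\av{pp'^2}=-\av{p^2p''}$ give
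\[
\av{p^2}=\frac{g_2}{12},\qquad\av{p^3}=\frac{3g_2m+2g_3}{20},\qquad\av{p^4}=\frac{5g_2^2}{336}+\frac{g_3m}7 .
\]
Therefore
\begin{equation}\label{moments}
5\av{p'^2}=-2g_2m-3g_3,\qquad7\av{p''^2}=2g_2^2+36g_3m .
\end{equation}

Next consider the integrals $J_n$. Integrating the derivative of $\sigma^{1/2}(1-\sigma)^{3/2}(\rho+\sigma)^{3/2}$ over $(0,1)$ gives
\begin{equation}\label{rec}
\rho J_0+4(1-\rho)J_1-7J_2=0 .
\end{equation}
Let dots denote derivatives in $\rho$. Clearly $2\rho\dot J_n+2\dot J_{n+1}=J_n$.
Integrating the derivative of $\sigma^{1/2}(1-\sigma)^{3/2}(\rho+\sigma)^{1/2}$ gives $J_0-4J_1+2\dot J_1-2\dot J_2=0$. Hence
\begin{equation}\label{ric}
2\rho(1+\rho)\dot J_0=(2+\rho)J_0-5J_1,\qquad2(1+\rho)\dot J_1=5J_1-J_0 .
\end{equation}

Finally, let $T=\pi K/K'$, $\gamma=(T/X)^2$, $Q=e^{-2T}$, and
\[
E_2=1-24\sum_{n\ge1}\sigma_1(n)Q^n,\qquad E_4=1+240\sum_{n\ge1}\sigma_3(n)Q^n,\qquad E_6=1-504\sum_{n\ge1}\sigma_5(n)Q^n .
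\]
The imaginary period of $\wp$ is $i\pi/\sqrt\gamma$. The expansions with respect to this period, together with Legendre's relation, read
\begin{equation}\label{dual}
\begin{gathered}
g_2=\tfrac43\gamma^2E_4,\qquad g_3=-\tfrac8{27}\gamma^3E_6,\qquad m=\frac\gamma3\Big(E_2-\frac6T\Big),\\
e_3=-\frac{2\gamma}3\Big(1+24\sum_{n\ge1}\frac{nQ^n}{1+Q^n}\Big).
\end{gathered}
\end{equation}
Ramanujan's identities give
\begin{equation}\label{ram}
E_2E_4-E_6=720\sum_{n\ge1}n\sigma_3(n)Q^n,\qquad E_4^2-E_2E_6=1008\sum_{n\ge1}n\sigma_5(n)Q^n .
\end{equation}

\begin{thebibliography}{BJNRZ2}\small

\bibitem[AS]{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem[BN]{BN} D. E. Bar and A. A. Nepomnyashchy, \emph{Stability of periodic waves governed by the modified Kawahara equation}, Phys. D 86 (1995), 586--602.

\bibitem[Ba]{Ba} B. Barker, \emph{Numerical proof of stability of roll waves in the small-amplitude limit for inclined thin film flow}, J. Differential Equations 257 (2014), 2950--2983; arXiv:1401.5371.

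\bibitem[BJNRZ1]{BJNRZ1} B. Barker, M. A. Johnson, P. Noble, L. M. Rodrigues and K. Zumbrun, \emph{Nonlinear modulational stability of periodic traveling-wave solutions of the generalized Kuramoto--Sivashinsky equation}, Phys. D 258 (2013), 11--46; arXiv:1203.3795.

\bibitem[BJNRZ2]{BJNRZ2} B. Barker, M. A. Johnson, P. Noble, L. M. Rodrigues and K. Zumbrun, \emph{Stability of viscous St.~Venant roll waves: from onset to infinite Froude number limit}, J. Nonlinear Sci. 27 (2017), 285--342.

\bibitem[BD]{BD} N. Bottman and B. Deconinck, \emph{KdV cnoidal waves are spectrally stable}, Discrete Contin. Dyn. Syst. 25 (2009), 1163--1180.

\bibitem[CDK]{CDK} H.-C. Chang, E. A. Demekhin and D. I. Kopelevich, \emph{Laminarizing effects of dispersion in an active-dissipative nonlinear medium}, Phys. D 63 (1993), 299--320.

\bibitem[DG]{DG} G. Derks and S. van Gils, \emph{On the uniqueness of traveling waves in perturbed Korteweg-de Vries equations}, Japan J. Indust. Appl. Math. 10 (1993), 413--430.

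\bibitem[EMR]{EMR} N. M. Ercolani, D. W. McLaughlin and H. Roitner, \emph{Attractors and transients for a perturbed periodic KdV equation: a nonlinear spectral analysis}, J. Nonlinear Sci. 3 (1993), 477--539.

\bibitem[Fe]{Fe} N. Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations 31 (1979), 53--98.

\bibitem[G1]{G1} R. A. Gardner, \emph{On the structure of the spectra of periodic travelling waves}, J. Math. Pures Appl. 72 (1993), 415--439.

\bibitem[G2]{G2} R. A. Gardner, \emph{Spectral analysis of long wavelength periodic waves and applications}, J. Reine Angew. Math. 491 (1997), 149--181.

\bibitem[JNRZ]{JNRZ} M. A. Johnson, P. Noble, L. M. Rodrigues and K. Zumbrun, \emph{Spectral stability of periodic wave trains of the Korteweg-de Vries/Kuramoto-Sivashinsky equation in the Korteweg-de Vries limit}, Trans. Amer. Math. Soc. 367 (2015), 2159--2212; arXiv:1202.6402.

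\bibitem[KSF]{KSF} E. A. Kuznetsov, M. D. Spector and G. E. Fal'kovich, \emph{On the stability of nonlinear waves in integrable models}, Phys. D 10 (1984), 379--386.

\bibitem[Le]{Le} C. D. Levermore, \emph{The hyperbolic nature of the zero dispersion KdV limit}, Comm. Partial Differential Equations 13 (1988), 495--514.

\bibitem[MW]{MW} W. Magnus and S. Winkler, \emph{Hill's Equation}, Interscience, 1966.

\bibitem[NR]{NR} P. Noble and L. M. Rodrigues, \emph{Whitham's modulation equations and stability of periodic wave solutions of the Korteweg-de Vries-Kuramoto-Sivashinsky equation}, Indiana Univ. Math. J. 62 (2013), 753--783.

\bibitem[O1]{O1} T. Ogawa, \emph{Travelling wave solutions to a perturbed Korteweg-de Vries equation}, Hiroshima Math. J. 24 (1994), 401--422.

\bibitem[O2]{O2} T. Ogawa, \emph{Waves in perturbed KdV equations, with emphasis on liquid film models} (title in Japanese), RIMS K\^oky\^uroku 1030 (1998).

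\bibitem[PW]{PW} R. L. Pego and M. I. Weinstein, \emph{Asymptotic stability of solitary waves}, Comm. Math. Phys. 164 (1994), 305--349.

\bibitem[Sp]{Sp} M. D. Spektor, \emph{Stability of conoidal [cnoidal] waves in media with positive and negative dispersion}, Sov. Phys. JETP 67 (1988), 104--112.

\bibitem[WW]{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem[YZ]{YZ} Z. Yang and K. Zumbrun, \emph{Convergence as period goes to infinity of spectra of periodic traveling waves toward essential spectra of a homoclinic limit}, J. Math. Pures Appl. 132 (2019), 27--40.

\bibitem[Za]{Za} D. Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of Modular Forms, Springer, 2008, 1--103.

\end{thebibliography}

\end{document}
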